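\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nocompress]{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bconj}{Blackburn's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of Blackburn's Conjecture\\ on Non-Overlapping Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a non-overlapping code, no codeword ends with a nonempty proper prefix of a codeword. Blackburn conjectured, and Chee recently proved, that for fixed $n$ and large $q$ the largest such code of length $n$ over $q$ symbols has size $\max_s s^{n-1}(q-s)$, where $s$ runs over $1,\dots,q-1$. We give a short self-contained proof, valid for all $q\ge2n^n$. It rests on one inequality, which sharpens Levenshtein's bound by a linear term, and it needs neither the structure theory of maximal codes nor compactness. As a supplement, we show that the least threshold on $q$ has order $n^2$.
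\end{abstract}

\section{Introduction}\label{sec:intro}

Fix integers $n,q\ge2$ and an alphabet $\Sigma_q$ with $q$ symbols. A code $C\subseteq\Sigma_q^n$ is \emph{non-overlapping} if a nonempty proper prefix of a codeword is never a suffix of the same or another codeword. The maximum of $|C|$ over these codes is denoted by $S_n(q)$. For sets of words, juxtaposition and powers denote concatenation.

Two occurrences of codewords of such a code in a stream of symbols cannot share a position. This makes the codes useful for synchronization, where they first appeared~\cite{Gil60,Lev64}, and for addressing in DNA-based storage~\cite{YKGM18}. In both settings $S_n(q)$ is the number of markers available.

\subsection{Prior Work}

Split $\Sigma_q$ into nonempty parts $I$ and $J$. The \emph{Blackburn code} $I^{n-1}J$ is non-overlapping, because a symbol of $J$ occurs in each nonempty suffix of a codeword and in no proper prefix. It has $g(|I|)$ codewords, where
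\[
g(x)=x^{n-1}(q-x).
\]
Hence
\[
S_n(q)\ge B_n(q),\quad\text{where}\quad B_n(q)=\max_{s\in\{1,\dots,q-1\}}g(s).
\]
Levenshtein's upper bound~\cite{Lev70} is the maximum of the same function over the positive reals, namely $S_n(q)\le c_nq^n$ with $c_n=(1-1/n)^{n-1}/n$. Blackburn~\cite{Bla15} observed that the two bounds meet when $n$ divides $q$, proved that the lower one is exact for $n\le3$, and proposed the following.

\begin{bconj}[{\cite[Conjecture~1]{Bla15}}]
If $n\ge2$ is fixed and $q$ is large enough, then $S_n(q)=B_n(q)$.
\end{bconj}

Stanovnik, Mo\v{s}kon and Mraz~\cite{SMM24} settled the case $n=4$. They also proved that a construction of Fimmel et al.~\cite{FMPSS23} yields every maximal non-overlapping code, which turns $S_n(q)$ into the value of an integer program. Blackburn~\cite{Bla26} used this program to improve Levenshtein's bound for fixed $q$ and large $n$.

The conjecture was proved by Chee~\cite{Che26}, who starts from the same structure theorem and divides the codes into two classes. One class is handled by a power series expansion. The other is handled by finding the equality case of Levenshtein's bound in a real relaxation and applying compactness, so no explicit threshold on $q$ results.

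\subsection{Results}

We prove Chee's theorem in the following explicit form.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $q\ge2n^n$, we have $S_n(q)=B_n(q)$. In particular, Blackburn's Conjecture holds.
\end{theorem}

The whole proof is in Sections~\ref{sec:profiles} and~\ref{sec:proof}, and it relies on no earlier result. Section~\ref{sec:threshold}, which is not needed for it, determines up to a constant factor the least $q_0(n)$ such that $S_n(q)=B_n(q)$ for all $q\ge q_0(n)$. Chee~\cite{Che26} asked for this number.

\begin{theorem}\label{thm:threshold}
We have $q_0(n)\le5n^2$ for $n\ge2$, and $q_0(n)\ge(n-1)\lfloor(n-3)/2\rfloor$ for $n\ge7$.
\end{theorem}

\subsection{Proof Strategy}

By counting concatenations of prefixes of codewords, we attach to a code $C$ two sequences of integers $\ell_i$ and $r_i$ that play symmetric roles. We then show that
\[
|C|\le g(y)-r_{n-1}(y-\ell_1)\quad\text{for some real }y\ge\ell_1.
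\]
To beat every Blackburn code, $C$ must gain from the fact that $y$ need not be an integer. Near the maximum of $g$, moving $y$ past an integer gains at a rate of only $O(q^{n-2})$, while the second term charges at the rate $r_{n-1}$. So $r_{n-1}$, and by symmetry $\ell_{n-1}$, must be $O(q^{n-2})$. But their sum is of order at least $q^{n-1}$, and this bounds $q$.

Several ingredients are borrowed. The relations between the $\ell_i$ and the $r_i$ are those of the integer program of~\cite{SMM24}, see also~\cite[Section~2]{Bla26}. Our derivation of them adapts a classical argument on bisections of free monoids, see~\cite{Sch65} and~\cite[Chapter~5]{Lot83}. Evaluation at a root of a generating polynomial is how Chee~\cite{Che26} and Blackburn~\cite{Bla26} reprove Levenshtein's bound, and Zakharov~\cite{Zak26} uses a similar step. The terms that we retain in this evaluation, and the recursive lower bound on $\ell_k+r_k$, both occur in Chee's treatment of the equality case, where only their vanishing or positivity is used. The new step is to sum those terms exactly and compare them with the slope of $g$. This treats all codes at once.

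\section{Profiles of Codes}\label{sec:profiles}

This section proves the inequality displayed above.

\subsection{Counting Concatenations of Prefixes}

\begin{definition}
A \emph{profile} of a code $C\subseteq\Sigma_q^n$ is a pair $(\ell,r)$ of sequences of nonnegative integers $\ell_1,\dots,\ell_{n-1}$ and $r_1,\dots,r_{n-1}$ such that $\ell_1,r_1\ge1$ and
\begin{align}
\ell_1+r_1&=q,\label{eq:one}\\
\ell_k+r_k&=\sum_{i+j=k}\ell_ir_j,\quad\text{for }2\le k\le n-1,\label{eq:rec}\\
|C|&\le\sum_{i+j=n}\ell_ir_j.\label{eq:size}
\end{align}
\end{definition}

In all such sums, $i$ and $j$ lie in $\{1,\dots,n-1\}$. Note that if $(\ell,r)$ is a profile of $C$, then so is $(r,\ell)$.

\begin{lemma}\label{lem:profile}
Every nonempty non-overlapping code $C$ has a profile.
\end{lemma}

\begin{proof}
Let $P$ be the set of all concatenations of proper prefixes of codewords, including the empty word. It is closed under concatenation and under taking prefixes. It contains no codeword, since each nonempty word of $P$ ends with a nonempty proper prefix of a codeword. Let $p_k$ be the number of words of length $k$ in $P$, so that $p_0=1$.

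For $k\ge1$, let $\ell_k$ count the words of length $k$ in $P$ that have no nonempty proper suffix in $P$. Let $r_k$ count the words of length $k$ outside $P$ whose first $k-1$ symbols form a word of $P$. Then
\[
p_k=\sum_{i=1}^{k}\ell_ip_{k-i}\quad\text{and}\quad r_k=qp_{k-1}-p_k.
\]
The first identity comes from cutting a word of $P$ just before its shortest nonempty suffix in $P$, which is a bijection by the two closure properties. The second holds because $P$ is closed under taking prefixes. For $k=1$ they give~\eqref{eq:one}, and $\ell_1,r_1\ge1$ because the first symbol of a codeword is in $P$ and the last is not. For $k\ge2$ they give
\[
r_k=\sum_{i=1}^{k-1}\ell_i(qp_{k-1-i}-p_{k-i})-\ell_k=\sum_{i=1}^{k-1}\ell_ir_{k-i}-\ell_k.
\]
This is~\eqref{eq:rec}. Since $r_n$ counts every codeword, the case $k=n$ gives~\eqref{eq:size}.
\end{proof}

\subsection{A Sharpening of Levenshtein's Bound}

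\begin{lemma}\label{lem:key}
For every profile $(\ell,r)$ of $C$, there is a real number $y\ge\ell_1$ such that
\[
|C|+r_{n-1}(y-\ell_1)\le g(y).
\]
\end{lemma}

\begin{proof}
Put $L(z)=\sum_{i=1}^{n-1}\ell_iz^i$ and $R(z)=\sum_{j=1}^{n-1}r_jz^j$. By~\eqref{eq:one} and~\eqref{eq:rec},
\[
L(z)R(z)=L(z)+R(z)-qz+\sum_{i+j\ge n}\ell_ir_jz^{i+j}.
\]
As $L(0)=0$ and $L(1/\ell_1)\ge1$, there is a $y\ge\ell_1$ with $L(1/y)=1$. Setting $z=1/y$ and multiplying by $y^n$, we obtain
\begin{equation}\label{eq:root}
g(y)=\sum_{i+j\ge n}\ell_ir_jy^{n-i-j}.
\end{equation}
All terms on the right are nonnegative. Those with $i+j=n$ sum to at least $|C|$, by~\eqref{eq:size}. Those with $j=n-1$ and $i\ge2$ sum to $r_{n-1}\bigl(yL(1/y)-\ell_1\bigr)=r_{n-1}(y-\ell_1)$.
\end{proof}

\section{Proof of Blackburn's Conjecture}\label{sec:proof}

Let $x_0=(n-1)q/n$. Since $g'(x)=nx^{n-2}(x_0-x)$, the function $g$ increases on $[0,x_0]$ and decreases on $[x_0,\infty)$. Also $g(m)\le B_n(q)$ for every positive integer $m$, because $g\le0$ on $[q,\infty)$.

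\begin{lemma}\label{lem:large}
If $|C|>B_n(q)$, then every profile $(\ell,r)$ of $C$ satisfies
\[
\ell_1,r_1>q/n\quad\text{and}\quad\ell_{n-1},r_{n-1}<nq^{n-2}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $r_1$ and $r_{n-1}$. Take $y$ from Lemma~\ref{lem:key} and let $m=\lfloor y\rfloor$, so that $m\ge\ell_1$. Then $g(y)\ge|C|>B_n(q)$, so $g(y)$ exceeds both $g(m)$ and $g(m+1)$. It follows that $m<y$ and that $g$ is not monotone on $[m,m+1]$. Therefore
\begin{equation}\label{eq:interval}
m<x_0<m+1\le q.
\end{equation}
In particular $r_1=q-\ell_1>q-x_0=q/n$. By~\eqref{eq:interval}, we also have $g'\le nq^{n-2}$ on $[m,m+1]$. Hence Lemma~\ref{lem:key} gives
\[
r_{n-1}(y-m)\le g(y)-|C|<g(y)-g(m)\le nq^{n-2}(y-m),
\]
and we divide by $y-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $C$ is non-overlapping and $|C|>B_n(q)$. Take a profile of $C$ by Lemma~\ref{lem:profile}, and write $w_k=\ell_k+r_k$. Since $\ell_1,r_1>q/n$ by Lemma~\ref{lem:large}, we have $w_k>(q/n)^k$ for $1\le k\le n-1$. Indeed $w_1=q$ and $w_2=\ell_1r_1$, and for $k\ge3$ the sum in~\eqref{eq:rec} gives
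\[
w_k\ge\ell_1r_{k-1}+\ell_{k-1}r_1\ge(q/n)\,w_{k-1}.
\]
Lemma~\ref{lem:large} now yields $(q/n)^{n-1}<w_{n-1}<2nq^{n-2}$, that is, $q<2n^n$. So $S_n(q)\le B_n(q)$ whenever $q\ge2n^n$, and a Blackburn code attains this bound.
\end{proof}

\section{The Order of the Threshold}\label{sec:threshold}

This supplementary section proves the two bounds of Theorem~\ref{thm:threshold}.

\subsection{The Upper Bound}

Suppose that $q\ge5n^2$ and that a non-overlapping code $C$ has $|C|>B_n(q)$. Take a profile of $C$, and put
\[
a_i=\ell_iq^{-i},\qquad b_j=r_jq^{-j},\qquad\sigma=\sum_{i+j=n}a_ib_j,\qquad\tau=\sum_{i+j>n}a_ib_j.
\]
Let $y$ and $m$ be as in the proof of Lemma~\ref{lem:large}. Since $y<q$, we have $\sum_ia_i\le L(1/y)=1$. So every $a_i$, and by symmetry every $b_j$, is at most $1$. Since $y<q$, identity~\eqref{eq:root} also gives $(\sigma+\tau)q^n\le g(y)\le g(x_0)=c_nq^n$. On the other hand, $\sigma q^n\ge|C|>g(m)\ge g(x_0)-nq^{n-2}$. As $c_n>1/(en)$ and $n/q^2\le1/(25n^3)$, we conclude that
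\begin{equation}\label{eq:st}
\sigma>\frac1{3n}\quad\text{and}\quad\tau<\frac1{25n^3}.
\end{equation}

Let $\mu$ be the largest term of $\sigma$. Then
\[
\sigma^2=\sum_i(a_ib_{n-i})^2+2\sum_{i>h}(a_ib_{n-h})(a_hb_{n-i})\le\mu\sigma+2\tau,
\]
so $\mu\ge\sigma-2\tau/\sigma>1/(3n)-6/(25n^2)>1/(5n)$. By symmetry, assume that $\mu=a_ib_j$ with $i+j=n$ and $i\le j$. Both $a_i$ and $b_j$ are at least $\mu$. Lemma~\ref{lem:large} gives $b_{n-1}<n/q<\mu$, so $j\le n-2$. It also gives $a_1>1/n$, so $a_{j+1}+b_{j+1}\ge a_1b_j>\mu/n$ by~\eqref{eq:rec}. Now $a_ib_{j+1}$ and $a_{j+1}b_j$ are two different terms of $\tau$. Hence
\[
\tau\ge\mu(b_{j+1}+a_{j+1})>\frac{\mu^2}{n}>\frac1{25n^3},
\]
contrary to~\eqref{eq:st}. Thus $q_0(n)\le5n^2$.\hfill$\square$

\subsection{The Lower Bound}

Let $n\ge7$, and put $t=\lfloor(n-3)/2\rfloor\ge2$, $s=(n-2)t-1$ and $q=s+t=(n-1)t-1$. It suffices to show that $S_n(q)>B_n(q)$.

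We first check that $B_n(q)=g(s)$. From $s<(n-1)t$ we get $s<x_0$. From $2t\le n-3$ we get
\[
(n-1)\ln\Bigl(1+\frac1s\Bigr)<\frac{n-1}{s}\le\frac2{2t-1}\le\ln\frac t{t-1},
\]
so $g(s+1)<g(s)$. As $g$ is unimodal, $s$ is the best integer.

Now split $\Sigma_q$ into parts $I$ and $J$ of sizes $s$ and $t$, and fix $\alpha\in I$ and $\beta\in J$. For $k\ge2$, let $U_k$ be the union of $I^k$ and the sets $I^h\{\alpha\beta\}I^{k-2-h}$ with $0\le h\le k-2$, so that $|U_k|=s^k+(k-1)s^{k-2}$. Let $C$ consist of the words of $U_{n-1}J$ that do not end in $\alpha\beta$. Every nonempty proper prefix of a codeword ends in a symbol of $I$ or in $\alpha\beta$, and no suffix of a codeword does. So $C$ is non-overlapping. The excluded words form the set $U_{n-2}\{\alpha\beta\}$, and $(n-2)t=s+1$, so
\[
|C|=t|U_{n-1}|-|U_{n-2}|=g(s)+s^{n-4}(s-n+3)>g(s).
\]
Thus $q_0(n)\ge q+1=(n-1)t$.\hfill$\square$

\section{Conclusion}\label{sec:conc}

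Blackburn's Conjecture follows once a single linear term is kept in a proof of Levenshtein's bound, since for large $q$ this term outweighs anything that a non-integer argument of $g$ can gain. The same identity shows that $q_0(n)$ lies between $(1/2-o(1))n^2$ and $5n^2$. We do not know whether $q_0(n)/n^2$ tends to $1/2$.

\end{document}
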